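\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}

\title[Stabilizations in large and small genus]{Stabilizations of Heegaard splittings of graph manifolds in large and small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any two Heegaard splittings of a closed totally orientable graph manifold are isotopic after one stabilization of the larger genus splitting, provided only that this genus is large enough. The same holds for closed irreducible atoroidal manifolds. The condition on the genus cannot be removed: we construct graph manifolds with two strongly irreducible splittings of minimal genus $g$ for which the number of stabilizations required grows linearly with $g$.
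\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Reidemeister and Singer (\cite{Reidemeister}, \cite{Singer}), two Heegaard splittings of a closed orientable 3-manifold have a common stabilization. The stabilization problem asks how large its genus must be. One stabilization of the larger genus splitting is enough for totally orientable Seifert fibered spaces \cite{Schultens96}, but not in general (\cite{Bachman13}, \cite{HTT}, \cite{Johnson10}, \cite{Takao}). The known counterexamples come from hyperbolic geometry or from gluings of high distance, and are not graph manifolds.

For a totally orientable graph manifold $M$, the strongest result we know of is due to Derby-Talbot \cite{DT}. He considers amalgamations along a system of tori $\Theta'$ obtained from the JSJ system, and denotes their least genus by $a(M)$. His main theorem says that one stabilization suffices if one splitting is such an amalgamation and the other is either such an amalgamation or strongly irreducible. Hence it suffices for two strongly irreducible splittings when one has genus at least $a(M)$. Two cases are left open \cite[Remark 1.3]{DT}: amalgamations along other incompressible surfaces, and strongly irreducible splittings of small genus. One would like to know whether a single stabilization is always enough. We show that it is in large genus, for splittings of every kind, and that it is not in small genus.

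\begin{theorem}
\label{main}
Let $M$ be a closed orientable irreducible 3-manifold which is either a totally orientable graph manifold or atoroidal. There is a number $N(M)$ such that any two Heegaard splittings of $M$, at least one of which has genus at least $N(M)$, are isotopic after at most one stabilization of the larger genus splitting.
\end{theorem}

\begin{theorem}
\label{examples}
For infinitely many $g$ there is a closed totally orientable graph manifold of Heegaard genus $g$ with two strongly irreducible Heegaard splittings of genus $g$, every common stabilization of which has genus greater than $g+g/2500$.
\end{theorem}

Thus the genus hypothesis in Theorem~\ref{main}, and in \cite[Corollary 1.2]{DT}, cannot be dropped, even if ``one stabilization'' is replaced by any fixed number. Linear growth is the largest possible, by the bound in Johnson's preprint \cite{Johnson11}: splittings of genera $p\geq q$ have a common stabilization of genus at most $\frac32p+2q-1$.

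Most of Theorem~\ref{main} is contained in the following statement, which holds more generally.

\begin{theorem}
\label{reduction}
For every closed orientable irreducible 3-manifold $M$ there is a number $N_0$ such that every Heegaard splitting of $M$ becomes, after one stabilization, a stabilization of a splitting of genus at most $N_0$.
\end{theorem}

This behavior was known for particular families of splittings (\cite{Sedgwick}, \cite{LM}, \cite{Schultens96}, \cite{DT}). Lustig and Moriah \cite{LM} suggested that in general the tree of all splittings of $M$, with an edge for each stabilization, consists of a finite root, an infinite trunk, and branches, which in all their examples have length one. Theorem~\ref{main} and Li's finiteness theorem \cite{Li} confirm this shape for atoroidal manifolds.

\begin{corollary}
\label{tree}
A closed orientable irreducible atoroidal 3-manifold has finitely many Heegaard splittings of genus at most $N(M)$, and exactly one stabilized splitting in each larger genus, up to isotopy.
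\end{corollary}

\begin{remark}
The number $N(M)$ is not explicit, and we do not know whether it can be taken to be $a(M)$ for graph manifolds. So Theorem~\ref{main} removes the hypotheses of \cite{DT} on the type of the splittings, but does not recover the results of that paper in genus below $N(M)$ or for manifolds with boundary. If one grants the bound of \cite{Johnson11}, then Theorem~\ref{reduction} gives the conclusion of Theorem~\ref{main} for every closed orientable irreducible 3-manifold. Our proofs do not use that bound.
\end{remark}

As in \cite{Sedgwick} and \cite{DT}, the stabilization is spent on puncturing a product region. The new point in Theorem~\ref{reduction} is a way of finding two destabilizations in return, without knowing the structure of the splitting. Section~\ref{sec:background} collects the results we quote. Section~\ref{sec:bundles} studies $I$-bundles in compression bodies and the cost of puncturing them. In Section~\ref{sec:forests} we construct two forests from the parallel pieces of a normal surface, and in Section~\ref{sec:large} we use them to prove Theorem~\ref{reduction}. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:examples}, which is independent of Sections~\ref{sec:bundles}--\ref{sec:proof}, proves Theorem~\ref{examples}. There we follow a path of sweep-outs, as in \cite{HTT} and \cite{Johnson10}, but bound the genus by linking numbers.

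\section{Background}
\label{sec:background}

\subsection{Heegaard splittings}

All 3-manifolds are compact and orientable. Two splittings are \emph{isotopic} if their splitting surfaces are. A splitting $V\cup_SW$ is \emph{strongly irreducible} if every essential disk in $V$ meets every essential disk in $W$. If there are disjoint disks $D_1,D_2\subset V$ and disjoint disks $E_1,E_2\subset W$ with $|\partial D_i\cap\partial E_j|=\delta_{ij}$, then the splitting is \emph{twice stabilized}, that is, obtained from another by two stabilizations.

A collection of arcs or annuli in a compression body $C$ is \emph{vertical} if, for some description of $C$ as $\partial_-C\times I$ with 1-handles attached, it is a union of $I$-fibers missing the handles. We use two standard facts. Disjoint incompressible annuli joining $\partial_-C$ to $\partial_+C$ are vertical. An incompressible annulus with boundary in $\partial_+C$ has a \emph{spanning disk}, that is, a boundary compressing disk (see \cite[Proposition 3.1]{DT}).

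\begin{theorem}[\cite{Scharlemann}]
\label{haken}
Given a Heegaard splitting of a 3-manifold and disjoint compressing disks for its boundary, the splitting surface can be isotoped to meet each disk in one circle.
\end{theorem}

\begin{theorem}[Casson and Gordon; see the appendix of \cite{MS}]
\label{cg}
Let $V\cup_SW$ be a weakly reducible splitting of a closed 3-manifold, and let $\gamma\subset S$ be a simple closed curve with $S-\gamma$ incompressible in $V$ and in $W$. For $|k|\geq6$, the splitting induced on the result of $1/k$ surgery on $\gamma$, with the surface framing, is strongly irreducible.
\end{theorem}

\subsection{Amalgamations}

A \emph{generalized splitting} of a closed manifold $M$ consists of a closed surface $F$ cutting $M$ into connected pieces $M_1,\dots,M_m$, and splittings $M_i=V_i\cup_{S_i}W_i$, such that each component of $F$ lies in $\partial_-W_i\cap\partial_-V_{i'}$ for some $i<i'$. We write $\Sigma=F\cup S_1\cup\dots\cup S_m$.

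A generalized splitting gives a handle decomposition of $M$. Reordering the handles by index gives a Heegaard splitting, the \emph{amalgamation}. Up to isotopy it does not depend on the choices made \cite[Proposition 3.1]{Lackenby}, and stabilizing one piece stabilizes it. Its genus $g$ satisfies
\begin{equation}
\label{euler}
2-2g=\sum_{i=1}^m\bigl(\chi(\partial_+W_i)-\chi(\partial_-W_i)\bigr).
\end{equation}

Let $M$ be irreducible. By \cite{ST94}, an unstabilized splitting of genus at least two is the amalgamation of a generalized splitting in which $F$ is incompressible and has no sphere components, each $S_i$ is strongly irreducible, and no $M_i$ is a product split along a level surface. We call this an \emph{untelescoping}.

\begin{lemma}
\label{pieces}
The number of components of $\Sigma$ in an untelescoping of an unstabilized splitting is bounded in terms of $M$.
\end{lemma}

\begin{proof}
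By Haken finiteness, the components of $F$ fall into boundedly many parallel families. So it suffices to exclude four consecutive pieces of the form $F_0\times I$. By the classification of splittings of $F_0\times I$ \cite{ST93}, each such piece has both boundary components in the same compression body, and along the four pieces this body is alternately $V_i$ and $W_i$. The middle two can therefore be amalgamated first. This gives a splitting of $F_0\times I$ which separates the boundary components and has genus greater than that of $F_0$. It is stabilized by \cite{ST93}, a contradiction.
\end{proof}

We need two ways of positioning an untelescoping. The first is the theorem of Rubinstein and Stocking \cite{Stocking}, in its form for generalized splittings.

\begin{theorem}[\cite{Bachman01}, \cite{Bachman03}; see also {\cite[Section 4]{Lackenby}}]
\label{normal}
Given a triangulation of a closed irreducible manifold $M\neq S^3$ and an untelescoping, $\Sigma$ can be isotoped so that $F$ is normal and each $S_i$ is normal or almost normal.
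\end{theorem}

Thus $\Sigma$ meets the tetrahedra in normal disks, apart from at most $m$ \emph{exceptional pieces}, each an octagon or a pair of normal disks joined by a tube.

\begin{theorem}[\cite{Schultens00}]
\label{essential}
Given a union $\Theta$ of disjoint incompressible tori in $M$ and an untelescoping, $\Sigma$ can be isotoped so that every curve of $\Sigma\cap\Theta$ is essential in both surfaces.
\end{theorem}

\subsection{Graph manifolds}

A \emph{totally orientable graph manifold} is an irreducible orientable 3-manifold whose JSJ pieces are Seifert fibered over orientable bases. Two splittings of such a Seifert fibered space, inducing the same partition of its boundary, are isotopic after one stabilization of the larger genus splitting (\cite{Schultens96}, and \cite{ST93} for $T^2\times I$).

\section{$I$-bundles and destabilization}
\label{sec:bundles}

\subsection{$I$-bundles in compression bodies}

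An \emph{$I$-bundle in a compression body} $C$ is an embedded $I$-bundle, possibly twisted, whose horizontal boundary lies in $\partial C$ and whose vertical boundary consists of properly embedded annuli. A connected one is a \emph{fold} if its horizontal boundary lies in $\partial_+C$. It is \emph{spanning} if its fibers join $\partial_-C$ to $\partial_+C$.

\begin{lemma}
\label{outermost}
Let $\B$ be an $I$-bundle in $C$ such that every component of its horizontal boundary has positive genus.
\begin{itemize}
\item[1.] Every component of $\B$ is a fold or is spanning.
\item[2.] If $\B$ contains a fold, then there is a disk $D\subset C$ whose boundary is the union of an arc in $\partial_+C$ and a fiber in the vertical boundary of some fold of $\B$, and which meets $\B$ only in that fiber.
\end{itemize}
\end{lemma}

\begin{proof}
The base of a component is not planar, so it contains two curves meeting once. If the horizontal boundary lay in $\partial_-C$, then the $I$-bundle over one curve would be a class in $H_2(C,\partial_-C;\FF_2)=0$ meeting a closed curve once. This proves (1).

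For (2), suppose first that the vertical boundary is compressible. An innermost compressing disk lies outside $\B$, as no base is a disk. Compress the annulus along it to get two disks, and cut $C$ along them. A disk with boundary in $\partial_-C$ only cuts off a ball missing $\B$, which we discard. The result is a union of compression bodies. It contains an $I$-bundle obtained from $\B$ by capping off one boundary circle of the base. Repeat until the vertical boundary is incompressible.

Each fold still has vertical boundary, since an $I$-bundle over a closed nonplanar surface is not a handlebody. So some vertical annulus has a spanning disk. By an innermost disk, outermost arc argument, some vertical annulus of a fold has a spanning disk $D$ with interior disjoint from all the vertical annuli. This disk is not inside the bundle, because a fiber is not homotopic rel endpoints into the horizontal boundary. Finally, isotope $\partial D$ off the disks left by the cutting, and straighten its spanning arc to a fiber.
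\end{proof}

Applying (2) to a single fold as in the lemma shows that each of its fibers is boundary parallel.

\subsection{Puncturing}

Let $H$ be the amalgamation of a generalized splitting. Fix $j$ and put
$$M^-=M_1\cup\dots\cup M_{j-1}\cup V_j,\qquad M^+=W_j\cup M_{j+1}\cup\dots\cup M_m .$$
Their common boundary $Y$ consists of $S_j$ and some components of $F$. A properly embedded arc $\kappa\subset M^-$ has \emph{one minimum} if it meets some $V_l$ in a single arc parallel into $\partial_+V_l$, and meets every other compression body in a vertical collection of arcs, possibly empty.

\begin{lemma}
\label{puncture}
Let $\kappa$ have one minimum. Suppose that $D_1,D_2$ are disjoint properly embedded disks in $M^--N(\kappa)$, and that $E_1,E_2$ are disjoint properly embedded disks in $M^+$ missing $N(\kappa)$, with $|\partial D_i\cap\partial E_k|=\delta_{ik}$. Then the stabilization of $H$ is twice stabilized.
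\end{lemma}

\begin{proof}
Amalgamate on each side of $Y$ to get splittings $V^\pm\cup W^\pm$ of $M^\pm$, with $Y=\partial_-W^-=\partial_-V^+$. The handles can be reordered away from $\kappa$, so $\kappa$ meets $V^-$ in a boundary parallel arc and $W^-$ in two vertical arcs.

Put $N^-=M^--N(\kappa)$ and $N^+=M^+\cup N(\kappa)$, with common boundary $Y'$. Tubing along $\kappa\cap V^-$ gives a splitting of $N^-$. Regarding $N(\kappa)$ as an extra 2-handle gives a splitting of $N^+$. Their amalgamation along $Y'$ is obtained from $H$ by tubing along a boundary parallel arc, so it is the stabilization $H'$ of $H$.

The curves $\partial D_i$ and $\partial E_i$ are nonseparating in $Y'$. By Theorem~\ref{haken} we may assume that each disk meets the splitting surface of $N^-$ or $N^+$ in one circle. The annuli that the disks cut from the compression bodies adjacent to $Y'$ are incompressible, hence vertical. Amalgamate using handle structures for which they are vertical, with the feet of the handles off all four curves. Then the four curves lie on the surface of $H'$, and the $\partial D_i$ and the $\partial E_i$ bound disks on opposite sides. So $H'$ is twice stabilized.
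\end{proof}

\section{Parallel normal disks}
\label{sec:forests}

Fix a simplicial triangulation of $M$. In this section and the next we consider a sequence of surfaces and suppress its index. A quantity is \emph{bounded} if it is bounded along the sequence.

\subsection{The parallelity bundle}

Let $Z$ be a closed surface with boundedly many components, made of normal disks and boundedly many exceptional pieces. A \emph{segment} is an arc of an edge of the triangulation between two consecutive points of $Z$. A \emph{rectangle} is a region of a 2-simplex between two consecutive parallel normal arcs. A \emph{prism} is a region of a tetrahedron between two consecutive parallel normal disks, which are its \emph{ends}. All but boundedly many of the regions into which $Z$ cuts the tetrahedra are prisms, and every region has boundedly many faces.

The \emph{parallelity bundle} of $Z$ is a regular neighborhood, in $M$ cut along $Z$, of the union of the segments, rectangles and prisms. It is an $I$-bundle. Its base has a 0-handle for each segment, a 1-handle for each rectangle and a 2-handle for each prism. It has boundedly many components and boundedly many vertical annuli. On either side of a component of $Z$, the complement of the horizontal boundary has bounded Euler characteristic.

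\subsection{Two forests}

The rectangles at one corner of a 2-simplex form a \emph{stack}. Two rectangles are \emph{neighbors} if they share a normal arc. Order all the rectangles linearly so that each stack is an interval in which neighbors are consecutive. We write $x^-<x<x^+$ for the neighbors of $x$, when they exist.

The rectangles are the edges of two graphs. In the graph $P$ the vertices are the segments, and a rectangle joins its two segments. In the graph $P^*$ the vertices are the prisms and one more vertex $\infty$, which stands for all other regions, and a rectangle joins the regions on its two sides. The vertex $\infty$ has bounded degree, and $P^*$ has boundedly many components. Cycles are taken mod 2.

\begin{definition}
Let $\T$ be the set of rectangles that are not the least edge of a cycle of $P$. Let $\T^*$ be the set of rectangles that are not the greatest edge of a cycle of $P^*$. A rectangle is \emph{free} if it belongs to neither.
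\end{definition}

The sets $\T$ and $\T^*$ are the spanning forests of $P$ and $P^*$ given by the greedy algorithm, run from the top and from the bottom respectively. The next lemma is in the spirit of Gaboriau's theorem on independent generators for systems of isometries \cite{Gaboriau}.

\begin{lemma}
\label{forests}
The forests $\T$ and $\T^*$ have no common edge. Only boundedly many pairs of neighbors have exactly one member in $\T$, and the same holds for $\T^*$.
\end{lemma}

\begin{proof}
Let $x\in\T^*$. The endpoints of $x$ lie in different components of the subgraph of $P^*$ formed by the edges less than $x$. One of these components does not contain $\infty$. The sum of the boundaries of its prisms is a cycle of $P$ with least edge $x$. So $x\notin\T$.

For the second statement, recall that the nonzero elements of a $d$-dimensional space of chains have exactly $d$ different least edges, and exactly $d$ different greatest edges. The cycles of $P$ that use no first or last rectangle of a stack form a subspace of bounded codimension. Hence all but boundedly many $x\notin\T$ are the least edge of such a cycle $c$. Put
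$$\tau(c)=\sum_{z\in c}(z^-+z^+).$$
The boundary of $z^-+z^+$ is obtained from that of $z$ by replacing each segment with the two adjacent segments on the same edge of the triangulation. So $\tau(c)$ is a cycle. Its least edge is $x^-$, and therefore $x^-\notin\T$. Thus there are boundedly many $x$ with $x^-\in\T$ and $x\notin\T$. Along a stack the changes into and out of $\T$ alternate, so the total number of changes is bounded.

The argument for $\T^*$ is the same. Use the cycles of $P^*$ that avoid $\infty$ and pass only through prisms having an adjacent prism at both ends. They form a subspace of bounded codimension. If $c$ is such a cycle with greatest edge $x$, then $\tau(c)$ is a cycle of $P^*$ with greatest edge $x^+$.
\end{proof}

\section{Splittings of large genus}
\label{sec:large}

\begin{proposition}
\label{refund}
Let $M$ be closed and irreducible. If $H$ is an unstabilized splitting of $M$ of sufficiently large genus, then the stabilization of $H$ is twice stabilized.
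\end{proposition}

\begin{proof}
Suppose not, and take a sequence of counterexamples with genus tending to infinity. Untelescope each of them and apply Theorem~\ref{normal}. By Lemma~\ref{pieces}, Section~\ref{sec:forests} applies to $\Sigma$ and to any union of its components.

\smallskip
\noindent\textbf{Step 1: choosing a fold.}
Let $\B$ be the parallelity bundle of $\Sigma$. Pass to a subsequence so that $m$ and the number of components of $\B$ are constant, and so that for each component the genus of the horizontal boundary is bounded or tends to infinity. Call a component \emph{big} in the second case. By Lemma~\ref{outermost}, a big component is a fold or is spanning.

Spanning components contribute equally to $\chi(\partial_+W_i)$ and $\chi(\partial_-W_i)$. Components that are not big contribute a bounded amount. So by \eqref{euler} some $W_i$ contains a big fold. Let $j$ be the least such index, which we may assume is constant. Define $M^-$, $M^+$ and $Y$ as in Section~\ref{sec:bundles}.

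Apply Lemma~\ref{outermost} to the union of the big components in $W_j$. This gives a big fold $G\subset W_j$ and a disk $D_G\subset W_j$ which meets the big components only in one fiber of the vertical boundary of $G$. Slide that fiber along its annulus so that it lies next to a segment of $G$.

\smallskip
\noindent\textbf{Step 2: finding dual loops.}
From now on segments, rectangles, prisms and the forests $\T,\T^*$ are those of the surface $Y$. Neighbors lie on opposite sides of $Y$. The fold $G$ is also a component of the parallelity bundle of $Y$, because a rectangle or prism of $Y$ that meets a segment of $G$ can contain no other part of $\Sigma$.

Suppose $G$ has $n_0$ segments, $n_1$ rectangles and $n_2$ prisms. The edges of $\T$ in $G$ form a tree $\T_G$ with $n_0-1$ edges, and $\T^*$ has at most $n_2$ edges in $G$. So $G$ contains more than $n_1-n_0-n_2$ free rectangles. This number is minus the Euler characteristic of the base of $G$, and it tends to infinity.

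Call a prism in $M^-$ \emph{good} if it contains no exceptional piece of $\Sigma$, and each of its ends is also the end of a prism of $\Sigma$ lying in $M^+$. All but boundedly many prisms in $M^-$ are good. Call a free rectangle $y$ in $G$ \emph{typical} if $y^{--}$, $y^-$ and $y^+$ exist and are free, and $y^-$ joins two good prisms. By Lemma~\ref{forests}, all but boundedly many free rectangles in $G$ are typical.

Let $\T_0$ be the forest whose vertices are the good prisms and whose edges are those edges of $\T^*$ that join two good prisms and have no neighbor in $\T$. By Lemma~\ref{forests}, $\T_0$ is obtained from the part of $\T^*$ in $M^-$ by boundedly many deletions, so it has boundedly many components. Extend it to a maximal forest $\T_1$ in the graph $\T_0\cup\{y^-:y\text{ typical}\}$. This adds boundedly many edges, none of which has a neighbor in $\T$.

Discard the boundedly many typical $y$ that have a neighbor in $\T_1$. For each remaining $y$, both endpoints of $y^-$ lie in the same component of $\T_1$. So we can choose one component $\T_Q$ of $\T_1$ and a set $\Lambda$ of remaining rectangles, with $|\Lambda|\to\infty$, such that $y^-$ has its endpoints in $\T_Q$ for all $y\in\Lambda$. Discarding at most half of $\Lambda$, we also arrange that $y^{--}\notin\Lambda$ for $y\in\Lambda$. By construction:

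\begin{itemize}
\item[$(*)$] A rectangle of $\T_Q\cup\{y^-:y\in\Lambda\}$ and a rectangle of $\T_G\cup\Lambda$ are neighbors only when they are $y^-$ and $y$ for some $y\in\Lambda$.
\end{itemize}

Remove from $M^-$ a thin neighborhood of the closed regions that are not good prisms. What is left is an $I$-bundle with boundedly many vertical annuli. Let $Q$ be its component containing the tree $\T_Q$.

For $y\in\Lambda$, the edge $y^-$ closes a loop $\alpha_y$ with $\T_Q$ in the base of $Q$, and $y$ closes a loop $\beta_y$ with $\T_G$ in the base of $G$. Consider the curves in $Y$ lying over these loops. Those over $\alpha_y$ run through the interiors of normal disks and cross normal arcs. Those over $\beta_{y'}$ run along normal arcs. They meet once for each pair of neighbors in the two loops. By $(*)$, they meet exactly once if $y=y'$ and not at all otherwise.

It follows that the horizontal boundary of $Q$ has first Betti number at least $|\Lambda|$. It has boundedly many boundary circles, so the genus of its components tends to infinity.

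\smallskip
\noindent\textbf{Step 3: a fiber of $Q$ has one minimum.}
Inside $Q$, the surface $\Sigma$ consists of normal disks transverse to the fibers. Each component of $\Sigma\cap Q$ is two-sided, so it is homeomorphic to a component of the horizontal boundary of $Q$. Hence $\Sigma$ cuts $Q$ into $I$-bundles, each lying in a big component of $\B$. Each of them is spanning or is a fold, and by the choice of $j$ the folds lie in the bodies $V_i$.

Let $\kappa$ be the fiber of $Q$ at a vertex of $\T_Q$. Starting from $Y$, it descends through the compression bodies until it reaches a fold in some $V_l$. It then ascends, and it cannot turn again. So it meets $V_l$ once, in an arc that is boundary parallel by Lemma~\ref{outermost}. It meets any other compression body $C$ in at most two fibers of big spanning components of $\B$.

In the base of each such component, choose a nonseparating simple closed curve through the one or two points in question. The annuli over these curves are disjoint. They are incompressible, since $\partial_-C$ is incompressible in $C$. So they are vertical, and hence so is $\kappa\cap C$. Thus $\kappa$ has one minimum.

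\smallskip
\noindent\textbf{Step 4: the disks.}
Choose distinct $y_1,y_2\in\Lambda$. A neighborhood of $\T_Q$ in the base of $Q$ is a disk containing the point under $\kappa$. So there are disjoint embedded arcs $a_1,a_2$ in the base, with endpoints on a small circle about that point, such that $a_i$ follows $\T_Q$, crosses $y_i^-$ once, and returns along $\T_Q$. The $I$-bundles over these arcs are disjoint disks $D_1,D_2$ in $M^--N(\kappa)$.

In the same way there are disjoint arcs $b_1,b_2$ in the base of $G$, with endpoints on its boundary next to the fiber $D_G\cap G$, such that $b_i$ follows $\T_G$, runs once along $y_i$, and returns. Attach a parallel copy of $D_G$ to each of the two vertical sides of the $I$-bundle over $b_i$. This gives disjoint disks $E_1,E_2$ in $W_j$.

By the definition of a good prism, a component of the horizontal boundary of $Q$ that lies in $S_j$ is contained in a component of $\B$ in $W_j$. That component is big, by Step 2. So the copies of $D_G$ miss $\kappa$, $D_1$ and $D_2$. Now $(*)$ gives $|\partial D_i\cap\partial E_k|=\delta_{ik}$. By Lemma~\ref{puncture} the stabilization of $H$ is twice stabilized, a contradiction.
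\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Choose $N_0$ so that Proposition~\ref{refund} applies in genus greater than $N_0$. Let $H$ have genus $g>N_0$. Whether or not $H$ is stabilized, its stabilization is obtained from a splitting of genus $g-1$ by stabilizing twice. The theorem follows by induction on $g$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

It remains to deal with splittings of bounded genus, of which a graph manifold may have infinitely many. The argument below is close to that of \cite{DT07}, which treats strongly irreducible splittings.

\begin{proposition}
\label{boundedgenus}
Let $M$ be as in Theorem~\ref{main}. For each $g$ there is a single splitting of $M$ which is a stabilization of every splitting of genus at most $g$.
\end{proposition}

\begin{proof}
If $M$ is atoroidal, it has finitely many splittings of genus at most $g$ \cite{Li}, and the Reidemeister--Singer theorem applies. If $M$ is Seifert fibered, use \cite{Schultens96}. So assume that $M$ is a graph manifold with nonempty JSJ system $\Theta$. Here \emph{bounded} means bounded in terms of $M$ and $g$.

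Let $H$ be an unstabilized splitting of genus at most $g$, and untelescope it. By Lemma~\ref{pieces}, $|\chi(\Sigma)|$ is bounded. Among the positions given by Theorem~\ref{essential}, choose one minimizing $|\Sigma\cap\Theta|$. No annulus of $\Sigma$ cut along $\Theta$ is then boundary parallel in its JSJ piece, so each is vertical in some Seifert fibration of that piece. If a curve of $\Sigma\cap\Theta$ had annuli on both sides, the fibrations would match along its torus, which is impossible for a JSJ torus. (In a torus bundle, the monodromy would preserve a slope.) So every curve lies on the boundary of a piece of negative Euler characteristic, and $|\Sigma\cap\Theta|\leq3|\chi(\Sigma)|$.

On each torus $T$ of $\Theta$ choose two curves meeting once. If $T$ meets $\Sigma$, take one next to a curve of $\Sigma\cap T$, and let the other cross each annulus of $T-\Sigma$ in one spanning arc. These annuli are incompressible, so in each compression body the spanning arcs are simultaneously vertical or boundary parallel. If $T$ misses $\Sigma$, it is parallel to a component of $F$, and any two such curves will do.

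The union $K$ of these curves thus has boundedly many critical points for a Morse function defining the generalized splitting. After reordering the handles, $K$ is in bridge position for $H$ with boundedly many bridges. Stabilize along the bridges on one side. In the resulting splitting $H'$, which has bounded genus, $K$ is part of a spine of one handlebody. So $H'$ is also a splitting of $M-N(K)$.

Apply Theorem~\ref{haken} to the disks $\Theta-N(K)$ and cut along them. This shows that $H'$ is an amalgamation along $\partial N(\Theta)$. The splitting of $N(\Theta)$ is the standard one given by $N(K)$ and these disks. The splitting of each JSJ piece has bounded genus and has the whole boundary on the same side. After boundedly many further stabilizations, the splitting of each piece is isotopic to one that does not depend on $H$, and so the same is true of the amalgamation.
\end{proof}

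\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{tree}]
Take $N_0$ from Theorem~\ref{reduction}. By Proposition~\ref{boundedgenus} there is a splitting $H_*$ which is a stabilization of every splitting of genus at most $N_0$. Let $N(M)$ be its genus.

Suppose $g\geq N(M)$ and $H$ has genus at most $g$. By Theorem~\ref{reduction}, the genus $g+1$ stabilization of $H$ is a stabilization of a splitting of genus at most $N_0$. It is therefore the genus $g+1$ stabilization of $H_*$, which does not depend on $H$. This proves the theorem and the uniqueness in the corollary. The finiteness in the corollary is \cite{Li}.
\end{proof}

\section{Examples of small genus Heegaard splittings}
\label{sec:examples}

We now prove Theorem~\ref{examples}. The splittings are horizontal in some Seifert pieces and vertical in the others, as in \cite{Schultens04} and \cite[Section 11]{DT}. The two splittings will exchange the roles of two sets of pieces.

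\subsection{The manifolds}

\begin{lemma}
\label{expander}
For every large multiple $n$ of $5$ there is a bipartite graph on sets $L=\{v_1,\dots,v_n\}$ and $R=\{w_1,\dots,w_n\}$ with at most $81n$ edges, such that any two sets $A\subset L$ and $B\subset R$ of size $n/5$ are joined by more than $3n/5$ edges.
\end{lemma}

\begin{proof}
Include each possible edge independently with probability $80/n$. The number of edges between $A$ and $B$ is binomial with mean $16n/5$. By Chernoff's bound, it is at most $3n/5$ with probability at most $e^{-169n/160}$. There are $\binom{n}{n/5}^2\leq e^{1.001n}$ pairs $(A,B)$. So with probability tending to one no pair fails, and there are at most $81n$ edges.
\end{proof}

Replace each edge of this graph by six parallel edges, and add two edges from $v_i$ to $w_i$ for each $i$. Call the result $\Gamma$, and let $b\leq488n$ be its number of edges.

For each vertex $x$, let $P_x$ be a planar surface with a boundary circle $s_{x,e}$ for each edge $e$ at $x$, and one more boundary circle $s_x$. Let $P_0$ be a planar surface with a boundary circle $r_x$ for each vertex $x$, and one more boundary circle $\gamma$. All circles carry the boundary orientation. Put $X_x=P_x\times S^1$ and $X_0=P_0\times S^1$, with fibers $\phi_x$ and $\phi_0$. Glue boundary tori by the following orientation reversing linear maps:
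\begin{align*}
s_{v,e}&=\phi_w, & \phi_v&=s_{w,e} &&\text{for each edge } e=vw;\\
r_v&=-s_v, & \phi_0&=\phi_v+s_v &&\text{for each } v\in L;\\
r_w&=\phi_w, & \phi_0&=\phi_w+s_w &&\text{for each } w\in R.
\end{align*}
Let $T_e$ be the torus of the edge $e$. Finally, fill $\gamma\times S^1$ by a solid torus $J$ with meridian $\phi_0+k\gamma$, where $k$ is a large multiple of $6$. The result $M$ is a closed totally orientable graph manifold.

The construction is symmetric in $L$ and $R$. Indeed, since $|L|=|R|$, the piece $X_0$ has a second section whose boundary curves are $\gamma$, the curves $r_v+\phi_0=\phi_v$ and the curves $r_w-\phi_0=-s_w$.

\begin{lemma}
\label{homology}
We have $\dim H_1(M;\FF_2)=b$ and $\dim H_1(M;\FF_3)=b+n$. Every fiber $\phi_x$ is null-homologous mod 2.
\end{lemma}

\begin{proof}
The graph dual to the gluing tori has first Betti number $b$. The rest of $H_1(M)$ comes from the pieces. Over either field, $J$ gives $\phi_0=0$, and so $s_x=-\phi_x$. The relation given by $P_0$ only eliminates $\gamma$. We are left with the generators $\phi_x$ and the relations $\phi_x=\sum_{e=xy}\phi_y$ given by the $P_x$. Mod 2 these say $\phi_x=0$. Mod 3 they say $\phi_{v_i}=2\phi_{w_i}$ and $\phi_{w_i}=2\phi_{v_i}$, and these two relations are equivalent.
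\end{proof}

\subsection{The splittings}

The projections to $S^1=\mathbb{R}/\mathbb{Z}$ of $X_0$ and of the $X_v$, $v\in L$, agree on their common tori. They define a fibration $p$ of the union of these pieces, with connected planar fiber $\Phi=P_0\cup\bigcup_vP_v$. We have
$$\chi(\Phi)=(1-2n)+(n-b)=1-n-b .$$

For $w\in R$, the map $p$ is constant on the fibers of $\partial X_w$, and it induces a homeomorphism from each circle of $\partial P_w$ to $S^1$. Cut $P_w$ by arcs into two disks, one meeting each boundary circle in $p^{-1}[0,\frac12]$ and the other in $p^{-1}[\frac12,1]$. Let $S_R$ be the union of $p^{-1}\{0,\frac12\}$, the vertical annuli over these arcs, and an annulus in $J$ joining the two copies of the longitude $\gamma$. We regard $\gamma$ as the core of this last annulus. Define $S_L$ in the same way, with $L$ and $R$ exchanged.

\begin{lemma}
\label{splittings}
The surfaces $S_L$ and $S_R$ are Heegaard surfaces of minimal genus $g=b+n$. They are strongly irreducible if $k$ is large.
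\end{lemma}

\begin{proof}
Each side $V$ of $S_R$ is a copy of $\Phi\times I$ with one solid torus attached for each $w\in R$. Each solid torus is attached along at least two longitudinal annuli, and the attaching annuli are all the components of $\partial\Phi\times I$ except $\gamma\times I$. Disjoint arcs with both ends on $\gamma$ cut $\Phi$ into collars of its other boundary circles. The disks over these arcs cut $V$ into solid tori. So $V$ is a handlebody of genus $1-\chi(\Phi)=b+n$. This genus is minimal by Lemma~\ref{homology}.

Suppose that an essential disk in $V$ misses $\gamma\times I$. Isotope it to meet the attaching annuli minimally. It must meet them, since $\Phi\times\partial I$ is incompressible in $\Phi\times I$ and longitudinal annuli are incompressible in a solid torus. An outermost subdisk then meets the attaching annuli in a single spanning arc. It cannot lie in $\Phi\times I$, where the rest of its boundary would join $\Phi\times\{0\}$ to $\Phi\times\{1\}$. It cannot lie in a solid torus, where it would be a meridian disk missing a longitudinal annulus. So $S_R-\gamma$ is incompressible on both sides.

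Changing $k$ by $d$ is $1/d$ surgery on $\gamma$ with the surface framing. If $S_R$ is weakly reducible for some $k_0$, then by Theorem~\ref{cg} it is strongly irreducible for all $k\geq k_0+6$. So in any case it is strongly irreducible for large $k$. The same applies to $S_L$.
\end{proof}

\subsection{Linking numbers}

From now on all homology is mod 2. Two disjoint null-homologous 1-cycles in $M$ have a linking number in $\FF_2$.

\begin{lemma}
\label{rank}
Let $V\cup_SW$ be a splitting of $M$ of genus $g'$. Let $c_i\subset\operatorname{int}V$ and $c_j'\subset\operatorname{int}W$ be cycles that are null-homologous in $M$. Then the matrix $(\lk(c_i,c_j'))$ has rank at most $g'-b$.
\end{lemma}

\begin{proof}
The row of $c_i$ depends linearly on the class of $c_i$ in the kernel of the surjection $H_1(V)\to H_1(M)$. This kernel has dimension $g'-b$.
\end{proof}

Fix disjoint collars $T_e\times[-1,1]$ for the edges $e=vw$ of $\Gamma$, with the last coordinate increasing toward $X_w$. The homology of each level torus has basis $\phi_v,\phi_w$. For a cycle $c$ on a level torus, write its class as $c_v\phi_v+c_w\phi_w$, and put $c_x=0$ for all other vertices $x$.

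\begin{lemma}
\label{linking}
Let $c\subset T_e\times\{s\}$ and $c'\subset T_{e'}\times\{s'\}$ be disjoint cycles. Then
$$\lk(c,c')=\sum_xc_xc_x'+\begin{cases}0&\text{if } e\neq e',\\ c_wc_v'&\text{if } e=e'=vw\text{ and } s\leq s'.\end{cases}$$
\end{lemma}

\begin{proof}
First consider disjoint fibers $\phi_x$ and $\phi_y'$ in the interiors of $X_x$ and $X_y$, outside the collars. We build a 2-chain bounded by $\phi_x$. A vertical annulus joins $\phi_x$ to the torus $X_x\cap X_0$, where it is homologous to $\phi_0+s_x$. The curve $\phi_0$ bounds in $X_0\cup J$, since $k$ is even. The section $P_x$ joins $s_x$ to the curves $s_{x,e}$. These are fibers of the adjacent pieces, an even number for each piece, so they can be joined in pairs by vertical annuli. All the annuli can be chosen to miss $\phi_y'$. So only the section can meet $\phi_y'$, and $\lk(\phi_x,\phi_y')=\delta_{xy}$.

Now consider $c$ and $c'$. If they lie on the same torus, first push $c$ slightly toward $X_v$. Replace $c$ by $c_v\phi_v+c_w\phi_w$ in its level torus, and move these curves out of the collar into $X_v$ and $X_w$ respectively. This misses $c'$, except that when $e=e'$ the curve $\phi_w$ crosses $c'$ in $c_v'$ points mod 2. Then move $c'$ out of its collar in the same way, without crossing the fibers that replace $c$. The formula follows.
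\end{proof}

\begin{definition}
An open set $U\subset M$ \emph{carries} a class \emph{on $e$} if it contains a cycle of that class in some level torus of the collar of $e$. It \emph{holds} a vertex $x$ if it carries $\phi_x$ on at least two edges at $x$. It \emph{holds $L$} if it fails to hold fewer than $n/5$ vertices of $L$, and similarly for $R$.
\end{definition}

\begin{lemma}
\label{hold}
Let $V$ and $W$ be the open sides of a Heegaard surface $S$ of genus $g'\leq b+6n/5$.
\begin{itemize}
\item[1.] Either $V$ holds $L$ or $W$ holds $R$. Likewise, either $V$ holds $R$ or $W$ holds $L$.
\item[2.] It is impossible for each of $V$ and $W$ to hold both $L$ and $R$.
\end{itemize}
\end{lemma}

\begin{proof}
For each edge $e=vw$ choose a level torus transverse to $S$. If $S$ meets it only in inessential curves, then one of $V,W$ carries every class on that torus. Otherwise both carry the nonzero class of an essential curve of intersection. Call $e$ \emph{mixed} if that class is $\phi_v+\phi_w$. On an edge that is not mixed, $V$ carries $\phi_v$ or $W$ carries $\phi_w$.

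On each mixed torus take one cycle of class $\phi_v+\phi_w$ in $V$ and one in $W$. By Lemma~\ref{linking}, their linking matrix is the identity plus a matrix of rank at most $2n$. By Lemma~\ref{rank}, there are at most $2n+6n/5=16n/5$ mixed edges.

Suppose that $V$ does not hold $L$ and $W$ does not hold $R$. Choose sets $A\subset L$ and $B\subset R$ of size $n/5$ such that $V$ holds no vertex of $A$ and $W$ holds no vertex of $B$. At most $|A|+|B|=2n/5$ of the edges between $A$ and $B$ are not mixed. So $\Gamma$ has at most $18n/5$ edges between $A$ and $B$. But it has more than $6\cdot3n/5$, by Lemma~\ref{expander}. This proves the first statement of (1). The second follows by exchanging $V$ and $W$.

Suppose that (2) fails. Then the set $Z$ of vertices held by both $V$ and $W$ has more than $2n-4n/5=6n/5$ elements. For each $x\in Z$ we choose an edge $e(x)$ on which $V$ carries $\phi_x$, and an edge $e'(x)$ on which $W$ carries $\phi_x$.

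Consider the choices of $e(v)$ for $v\in L$ and of $e'(w)$ for $w\in R$. Each has at least two candidates, and each edge is a candidate for at most two of them. By Hall's theorem they can be made distinct. The same holds for the $e(w)$ and the $e'(v)$. Thus $e(x)\neq e'(y)$ whenever $x\neq y$. By Lemma~\ref{linking}, the linking matrix of the corresponding cycles is the identity matrix of size $|Z|>g'-b$. This contradicts Lemma~\ref{rank}.
\end{proof}

\subsection{Proof of Theorem~\ref{examples}}

Suppose that $S_R$ and $S_L$ have isotopic stabilizations $S_R'$ and $S_L'$ of genus $g'\leq b+6n/5$. We may take the stabilizations to be made away from the collars. Choose a sweep-out $f_0\colon M\to[0,1]$ with $f_0^{-1}(\frac12)=S_R'$, so that $f_0^{-1}(0)$ and $f_0^{-1}(1)$ are spines and all other levels are Heegaard surfaces. Carrying it along the isotopy gives a path of sweep-outs $f_u$, $0\leq u\leq1$, with $f_1^{-1}(\frac12)=S_L'$. For $0<t<1$ put
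$$V_{t,u}=\{f_u<t\},\qquad W_{t,u}=\{f_u>t\}.$$
The condition that one of these sets holds $L$, or holds $R$, is open in $(t,u)$.

Fix $u$. In each collar some level torus meets the two spines in finitely many points. So $V_{t,u}$ holds $L$ and $R$ for $t$ near $1$, and $W_{t,u}$ holds $L$ and $R$ for $t$ near $0$. Hence the set of $t$ for which $V_{t,u}$ holds $L$ is a nonempty interval $(\alpha_L,1)$, and the set for which $W_{t,u}$ holds $L$ is a nonempty interval $(0,\beta_L)$. Define $\alpha_R$ and $\beta_R$ similarly.

By Lemma~\ref{hold}(1),
$$\alpha_L<\beta_R\qquad\text{and}\qquad\alpha_R<\beta_L .$$
Adding these, we see that $\alpha_L<\beta_L$ or $\alpha_R<\beta_R$. If both held, we would have $\max(\alpha_L,\alpha_R)<\min(\beta_L,\beta_R)$, contrary to Lemma~\ref{hold}(2). So for each $u$ exactly one of the following is true:
\begin{itemize}
\item[(L)] both sides of some level of $f_u$ hold $L$;
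\item[(R)] both sides of some level of $f_u$ hold $R$.
\end{itemize}

Each condition is open in $u$. The surface $S_R'$ meets every torus $T_e$, $e=vw$, in two curves of class $\phi_w$, and every vertex of $\Gamma$ has at least two edges. So (R) is true at $u=0$. In the same way (L) is true at $u=1$. This contradicts the connectedness of $[0,1]$.

Every common stabilization therefore has genus greater than $b+6n/5=g+n/5$. Since $g=b+n\leq489n$, this exceeds $g+g/2500$. Together with Lemma~\ref{splittings}, this proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{Bachman01} D. Bachman, \emph{Heegaard splittings with boundary and almost normal surfaces}, Topology Appl. 116 (2001).

\bibitem{Bachman03} D. Bachman, \emph{Normalizing Heegaard-Scharlemann-Thompson splittings}, arXiv:math/0309049.

\bibitem{Bachman13} D. Bachman, \emph{Stabilizing and destabilizing Heegaard splittings of sufficiently complicated 3-manifolds}, Math. Ann. 355 (2013).

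\bibitem{DT} R. Derby-Talbot, \emph{Stabilizations of Heegaard splittings of graph manifolds}, arXiv:math/0604116.

\bibitem{DT07} R. Derby-Talbot, \emph{Stabilizing Heegaard splittings of toroidal 3-manifolds}, Topology Appl. 154 (2007).

\bibitem{Gaboriau} D. Gaboriau, \emph{G\'en\'erateurs ind\'ependants pour les syst\`emes d'isom\'etries de dimension un}, Ann. Inst. Fourier 47 (1997).

\bibitem{HTT} J. Hass, A. Thompson and W. Thurston, \emph{Stabilization of Heegaard splittings}, Geom. Topol. 13 (2009).

\bibitem{Johnson10} J. Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. 3 (2010).

\bibitem{Johnson11} J. Johnson, \emph{An upper bound on common stabilizations of Heegaard splittings}, arXiv:1107.2127.

\bibitem{Lackenby} M. Lackenby, \emph{An algorithm to determine the Heegaard genus of simple 3-manifolds}, Algebr. Geom. Topol. 8 (2008).

\bibitem{Li} T. Li, \emph{Heegaard surfaces and measured laminations, I: the Waldhausen conjecture}, Invent. Math. 167 (2007).

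\bibitem{LM} M. Lustig and Y. Moriah, \emph{3-manifolds with irreducible Heegaard splittings of high genus}, Topology 39 (2000).

\bibitem{MS} Y. Moriah and J. Schultens, \emph{Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal}, Topology 37 (1998).

\bibitem{Reidemeister} K. Reidemeister, \emph{Zur dreidimensionalen Topologie}, Abh. Math. Sem. Univ. Hamburg 9 (1933).

\bibitem{Scharlemann} M. Scharlemann, \emph{The strong Haken theorem}, Algebr. Geom. Topol. 24 (2024).

\bibitem{ST93} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of $(\text{surface})\times I$ are standard}, Math. Ann. 295 (1993).

\bibitem{ST94} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. 164 (1994).

\bibitem{Schultens96} J. Schultens, \emph{The stabilization problem for Heegaard splittings of Seifert fibered spaces}, Topology Appl. 73 (1996).

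\bibitem{Schultens00} J. Schultens, \emph{Additivity of tunnel number for small knots}, Comment. Math. Helv. 75 (2000).

\bibitem{Schultens04} J. Schultens, \emph{Heegaard splittings of graph manifolds}, Geom. Topol. 8 (2004).

\bibitem{Sedgwick} E. Sedgwick, \emph{An infinite collection of Heegaard splittings that are equivalent after one stabilization}, Math. Ann. 308 (1997).

\bibitem{Singer} J. Singer, \emph{Three-dimensional manifolds and their Heegaard diagrams}, Trans. Amer. Math. Soc. 35 (1933).

\bibitem{Stocking} M. Stocking, \emph{Almost normal surfaces in 3-manifolds}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{Takao} K. Takao, \emph{A refinement of Johnson's bounding for the stable genera of Heegaard splittings}, arXiv:1005.1467.

\end{thebibliography}

\end{document}
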